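# Uniform Analytic Solution of Black Hole Superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth rate of a massive scalar cloud around a Kerr black hole is known analytically in separate limits. Detweiler's formula and its next-to-leading order (NLO) improvement by Bao, Xu and Zhang require a small coupling $\alpha=r_g\mu$ at fixed $l$, while WKB estimates require a large $l$. We derive one closed formula that covers both limits. It consists of two complete elliptic integrals and a product of Gamma functions. With $L=l+1/2$, its relative error is $O(\alpha^3L^{-4}\ln^2(L^2/\alpha))$ throughout the superradiant range, for spins bounded away from extremality and overtone numbers up to order $L$. At fixed $l$ it contains the complete next-to-next-to-leading order (NNLO) rate. At large $l$ it is asymptotically exact, prefactor included, for every superradiant value of $\alpha/l$.

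## I. Introduction

A boson bound to a spinning black hole (BH) grows exponentially if its frequency lies below the superradiant threshold. The growth rate is the basic input of searches for ultralight particles with BHs [1, 2]. A BH loses its spin through levels of increasing $l=m$, each active at a coupling proportional to $m$. The rate is therefore needed as a function of both $\alpha$ and $l$.

The rate can be computed numerically [3], and several analytic approximations exist. Detweiler [4] obtained the leading order (LO) in $\alpha$, up to a factor $1/2$ supplied in Ref. [5]. Bao, Xu and Zhang [6] added the NLO term. Their error grows with $l$ and with the spin, and it diverges at the threshold. The fine and hyperfine structure of the real frequency is known [7], and a higher-order matching scheme has been developed for fermions [8]. Eperon, Ganchev and Santos [9] treated $l=m\to\infty$ at fixed $\alpha$, with relative error $O(1/l)$. Large $\alpha$ is described by WKB tunnelling estimates [2, 10, 11], and a recent higher-order WKB treatment does not cover superradiant growth [12]. An exact quantization condition is also available as an instanton series [13, 14], which in practice is truncated. To our knowledge, no closed formula has an error estimate that is uniform in $\alpha$ and $l$.

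In this work we obtain such a formula. Its relative error is of order

$$
\eta=\frac{\varepsilon^3\Theta^2}{L},\qquad L=l+\tfrac12,\qquad \varepsilon=\frac{\alpha}{L},\qquad \Theta=1+\ln\frac{L}{\varepsilon}. \tag{1}
$$

At fixed $l$ this is $\alpha^3\ln^2\alpha$, compared with $\alpha^2|\ln\alpha|$ for Ref. [6]. At fixed $\alpha$ it is $\ln^2l/l^4$, compared with $1/l$ for Ref. [9]. It also vanishes as $l\to\infty$ with $\alpha\propto l$, where neither expansion applies.

We use the method of comparison equations [15, 16] and the error theory of Olver and Dunster [17–19]. Gamma-function corrections to WKB formulas are a standard outcome of this method [16]. A product of Gamma functions times an exponential also appears in Refs. [13, 14]. The new step is to replace that exponential by a geodesic action, and to show that this costs only $O(\eta)$, even for $l=1$.

Sec. II reviews the radial problem. Sec. III treats large $l$ with $\varepsilon$ of order one. Sec. IV treats small $\varepsilon$ for all $l$, states the result and compares it with earlier solutions. Sec. V is a summary. We set $\hbar=c=r_g=1$, so that $\alpha=\mu$.

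## II. Review of the radial problem

The radial Klein-Gordon equation on the Kerr metric is

$$
\Delta(\Delta R')'+\left[K^2-\Delta(\mu^2r^2+\Lambda_{lm}+a^2\omega^2-2am\omega)\right]R=0, \tag{2}
$$

where $K=\omega(r^2+a^2)-am$ and $\Delta=(r-r_+)(r-r_-)$, with $r_\pm=1\pm b$ and $b=\sqrt{1-a^2}$. Let $\kappa=\sqrt{\mu^2-\omega^2}$. For $0<\omega<\mu$, the spheroidal eigenvalue $\Lambda_{lm}$ decreases with $\omega$ and lies between $l(l+1)$ and $l(l+1)+a^2\kappa^2$.

With $x=r-1$ and $\psi=\sqrt\Delta\,R$, we have $\Delta=x^2-b^2$ and

$$
\psi''=(Q+T)\psi,\qquad Q=\frac{J^2-gx+\kappa^2x^2}{\Delta}-\frac{Ax+B}{\Delta^2},\qquad T=-\frac1{4\Delta}-\frac{b^2}{\Delta^2}. \tag{3}
$$

The parameters are

$$
\begin{aligned}
&J^2=\Lambda_{lm}+\tfrac14+\mu^2-7\omega^2,\qquad g=2\kappa\lambda=4\omega^2-2\mu^2,\\
&k=2\omega-am,\qquad A=4\omega k,\qquad B=k^2+4\omega^2b^2.
\end{aligned} \tag{4}
$$

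The ingoing solution behaves as $R\sim(x-b)^{-ip}$, where

$$
p=\frac{k}{2b}+\omega=\frac{r_+}{b}(\omega-\omega_c),\qquad \omega_c=\frac{am}{2r_+}. \tag{5}
$$

The solutions of Refs. [4, 6] match a hypergeometric function near the BH to a Coulomb function far from it. They omit the terms that couple the two regions. We keep these terms through two action integrals.

For a bound level, the quartic $\Delta^2Q$ has zeros $x_0\le-b$ and $b\le x_1<x_2<x_3$. The barrier is $(x_1,x_2)$ and the well is $(x_2,x_3)$. Define the complete elliptic integrals

$$
N(\omega)=\frac1\pi\int_{x_2}^{x_3}\sqrt{-Q}\,dx,\qquad S(\omega)=\int_{x_1}^{x_2}\sqrt{Q}\,dx, \tag{6}
$$

and let $\omega_n$ solve $N(\omega_n)=n+1/2$. We consider all levels with

$$
1\le m\le l,\qquad n\le n_0L,\qquad 0<a\le a_0<1,\qquad 0<\omega_n\le\omega_c. \tag{7}
$$

The constants in our estimates depend only on $n_0$ and $a_0$, and we assume that $\eta$ is small. Appendix A shows that in this range $\varepsilon<1$, $N'=dN/d\omega>0$, and the barrier never closes.

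**The eigenvalue condition.** Choose a point $x_m$ in the barrier, and split $S=S_1+S_2$ into the parts to its left and right. Let $\psi_H$ be ingoing at the horizon and let $\psi_\infty$ decay at infinity. For real $\omega$, write $\psi_H'/\psi_H=y_R+iy_I$ at $x_m$, and continue $y_R$ and $y_I$ analytically. Let $\psi_+$ be the solution with logarithmic derivative $y_R$ at $x_m$. The eigenvalue condition is exactly

$$
\mathcal W\equiv\psi_\infty\psi_+'-\psi_\infty'\psi_+=-iy_I\,\psi_+(x_m)\,\psi_\infty(x_m). \tag{8}
$$

Here $y_I=\mathrm{Im}(\bar\psi_H\psi_H')/|\psi_H|^2$. Its numerator is the conserved flux, which is proportional to $p$.

Let $\omega_r$ be a simple real zero of $\mathcal W$, at which $\psi_\infty=c_n\psi_+$. Since $y_I/y_R=O(e^{-2S_1})$, expanding Eq. (8) about $\omega_r$ gives

$$
\mathrm{Im}\,\omega=-\frac{c_n\,y_I\,\psi_+(x_m)^2}{\mathcal W'(\omega_r)}. \tag{9}
$$

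The relative correction is $O(\Theta e^{-2S_1})$, which will be $O(\eta)$ in both cases below. The shift $\mathrm{Re}\,\omega-\omega_r$ is smaller than $\mathrm{Im}\,\omega$ by the same factor. Every correction carries the factor $p$, so these relative estimates hold at the threshold too.

**Error control.** If $u''=Q_cu$ and $z(x)$ is a change of variable, then $\chi=z'^{-1/2}u(z)$ satisfies

$$
\chi''=\left[z'^2Q_c(z)-\tfrac12\{z,x\}\right]\chi,
$$

where $\{z,x\}$ is the Schwarzian derivative. Call $E$ the difference between $Q+T$ and the bracket.

Variation of parameters turns Eq. (3) into a Volterra equation. Its Green's kernel is bounded by a constant times $|Q(x)Q(x')|^{-1/4}\exp|\int_{x'}^x\mathrm{Re}\sqrt Q|$. A solution followed in the direction in which it grows then differs from $\chi$, relative to its WKB envelope, by $O(\mathcal V)$, where

$$
\mathcal V=\int|E|\,|Q|^{-1/2}\,dx. \tag{10}
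$$

This is Olver's error bound [17]. We use two extensions of it. Comparison with parabolic cylinder functions is uniform when two turning points merge [18]. Comparison with Bessel functions of imaginary order is uniform when a turning point merges with a double pole [19].

Our maps and comparison functions are holomorphic in $\omega$. On a disk about $\omega_n$ of radius proportional to $1/(\Theta N')$, the WKB exponents change only by $O(1)$. The change in $a^2\kappa^2$ is small compared with the spacing of the $\Lambda_{lm}$, which is of order $L$. The same bounds therefore hold on this disk, and Cauchy's estimate gives $\mathcal W'$ with relative error $O(\Theta\mathcal V)$.

## III. Semiclassical calculation

Fix a small $\varepsilon_0$, to be determined by Sec. IV, and suppose $\varepsilon\ge\varepsilon_0$. Small $\eta$ now means large $L$. By Appendix A, the coefficients of $Q/L^2$ lie in a compact set and $x_2-x_1$ is bounded below. We put $x_m$ in the middle of the barrier, so that $S_1$ and $S_2$ are both of order $L$.

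For $x\le x_m$, define $t(x)$ by $(t^2-4p^2)t'^2/t^2=Q$ and $t(x_1)=2|p|$. The approximation is $\psi_H\simeq(t/t')^{1/2}I_{-2ip}(t)$. The Schwarzian cancels the double pole of $T$, so $E=O(1/(x-b))$ and $\mathcal V=O(1/L)$.

The flux of this solution is $-\sinh(2\pi p)/\pi$. At $x_m$, the asymptotic form of the Bessel function gives $|\psi_H|^2\simeq e^{2\pi|p|+2S_1}/(2\pi\sqrt Q)$. Hence $y_R\simeq\sqrt Q$ and

$$
y_I\simeq-\mathrm{sgn}(p)\left(1-e^{-4\pi|p|}\right)\sqrt Q\,e^{-2S_1}. \tag{11}
$$

For $x\ge x_m$, define a new $t(x)$ by $(t^2/4-N)t'^2=Q$, with $x_2$ and $x_3$ mapped to $\mp2\sqrt N$. Then

$$
\psi_\infty\simeq t'^{-1/2}D_{N-1/2}(t),\qquad \psi_+\simeq t'^{-1/2}D_{N-1/2}(-t).
$$

Here $E$ is bounded and decays as $x^{-2}$, so $\mathcal V=O(\ln L/L)$. The logarithm arises when $x_2$ is close to $x_3$. The standard properties of $D_\nu$ give

$$
\mathcal W\simeq\frac{\sqrt{2\pi}}{\Gamma(\frac12-N)},\qquad c_n\simeq(-1)^n,\qquad \psi_+(x_m)^2\simeq\frac{(N/e)^Ne^{-2S_2}}{2\sqrt Q}. \tag{12}
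$$

Thus $\omega_r=\omega_n+O(\mathcal V/N')$ and $\mathcal W'\simeq(-1)^{n+1}\sqrt{2\pi}\,n!\,N'$. Inserting these into Eq. (9),

$$
\mathrm{Im}\,\omega=-\mathrm{sgn}(p)\,\frac{1-e^{-4\pi|p|}}{4\pi N'}\,\frac{e^{-2S}}{\gamma(N)}\left[1+O\!\left(\frac{\ln^2L}{L}\right)\right]. \tag{13}
$$

We have introduced the first of two ratios of Gamma functions to their Stirling approximations,

$$
\gamma(z)=\frac{\Gamma(z+\frac12)}{\sqrt{2\pi}\,(z/e)^z},\qquad \gamma_0(z)=\frac{\Gamma(z)\Gamma(z+1)}{2\pi\,(z/e)^{2z}}. \tag{14}
$$

Both are $1+O(1/|z|)$ in the right half-plane. The error in Eq. (13) is $O(\eta)$ for $\varepsilon\ge\varepsilon_0$. For small $\varepsilon$ we need better comparison equations.

## IV. Uniform solution

Now let $\varepsilon\le\varepsilon_0$, with any $l\ge1$. Then $J\simeq L$, $\kappa\sim L\varepsilon^2$ and $N'\sim\varepsilon^{-3}$. The well lies at $x\sim\varepsilon^{-2}$, and we take $x_m=1/\varepsilon$. The comparison equations are

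$$
u''=\left[\frac{\sigma_1^2}{\Delta(z)}-\frac{Az+B}{\Delta(z)^2}+T(z)\right]u, \tag{15a}
$$

$$
u''=\left[\frac{\sigma_2^2-\frac14}{w^2}-\frac gw+\kappa^2\right]u. \tag{15b}
$$

Appendix B constructs a holomorphic map $z(x)$ on $|x|\le c_0\varepsilon^{-2}$ and a holomorphic map $w(x)$ on $|x|\ge C_0$, with constants $c_0$ and $C_0$. Their residuals and exponents satisfy

$$
E_1=O\!\left(\varepsilon^6|x|^3/|\Delta|\right),\qquad E_2=O\!\left(|x|^{-5}\right),\qquad \sigma_{1,2}=\sigma+O(\varepsilon^3/L), \tag{16}
$$

where

$$
\sigma\equiv\lambda-N=J+O(L\varepsilon^3). \tag{17}
$$

After rescaling, Eqs. (15) have coefficients in compact sets and the turning-point patterns of Sec. III. Their kernels thus obey the bound of Sec. II, by the approximations of Sec. III for large $L$ and by continuity for bounded $L$. Using $z$ for $x\le x_m$ and $w$ for $x\ge x_m$, Eq. (10) gives $\mathcal V=O(\varepsilon^3\Theta/L)$. Also $e^{-2S_1}=O((C\varepsilon)^{2\sigma})=O(\varepsilon^3/L)$, because $2\sigma=2L(1+O(\varepsilon^2))$ and $2L\ge3$.

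**Solutions in the two regions.** The ingoing solution of Eq. (15a) is

$$
u_H=\sqrt{\Delta}\left(\frac{z-b}{2b}\right)^{-ip}\left(\frac{z+b}{2b}\right)^{i(p-2\omega)}{}_2F_1\!\left(\tfrac12-\sigma_1-2i\omega,\ \tfrac12+\sigma_1-2i\omega;\ 1-2ip;\ \frac{b-z}{2b}\right).
$$

Its flux is $-2bp$. At large $z$ it behaves as $C_Hz^{\sigma_1+1/2}$, with

$$
C_H=\frac{(2b)^{1/2-\sigma_1}\,\Gamma(1-2ip)\,\Gamma(2\sigma_1)}{\Gamma(\frac12+\sigma_1-2i\omega)\,\Gamma(\frac12+\sigma_1-ik/b)}. \tag{18}
$$

Eq. (15b) is solved by the Whittaker functions $W_{\lambda,\sigma_2}(2\kappa w)$ and $M_{\lambda,\sigma_2}(2\kappa w)$. The first approximates $\psi_\infty$. The second behaves as $C_+w^{\sigma_2+1/2}$ at small $w$, with $C_+=(2\kappa)^{\sigma_2+1/2}$. Eq. (20) below shows that it approximates $\psi_+$. Evaluating the Wronskian and the ratio of the two solutions in the well gives

$$
\mathcal W\simeq\frac{2\kappa\,\Gamma(1+2\sigma_2)}{\Gamma(\frac12+\sigma_2-\lambda)},\qquad c_n\simeq(-1)^n\,\frac{\Gamma(n+1+2\sigma_2)}{\Gamma(1+2\sigma_2)}. \tag{19}
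$$

By Eqs. (16) and (17), we again have $\omega_r=\omega_n+O(\mathcal V/N')$.

**Matching.** When $L$ is large, the solutions are not pure powers at $x_m$. We handle this by using each map a second time.

With $g=\kappa=0$, the map $w$ takes Eq. (15a) to an Euler equation. Call it $Z(z)=z+O(1)$. With $A=B=b=0$, the map $z$ does the same for Eq. (15b). Call it $Y(w)=w+O(w^2)$. Define

$$
\zeta_1=Z(z(x)),\qquad \zeta_2=Y(w(x)),\qquad \chi_j=\zeta_j'^{-1/2}\,\zeta_j^{\sigma_j+1/2}.
$$

Each $\chi_j$ solves Eq. (3) in the common domain, with residual $E=O(x^{-5}+\varepsilon^6x)$.

For a solution $\psi$ that grows outward, integrate the identity $[\chi_j^2(\psi/\chi_j)']'=E\chi_j\psi$ from $x=C_0$. Since $\chi_j^2$ grows like $x^{2\sigma+1}$, we find for $x\sim1/\varepsilon$

$$
x\frac{d}{dx}\ln\frac{\psi}{\chi_j}=O(\varepsilon^3\Theta/L). \tag{20}
$$

The data at $C_0$ contribute only $O(L(C\varepsilon)^{2\sigma})$. The factor $\Theta$ is needed for $l=1$, where $\int x^{-5}\chi_j^2\,dx$ is logarithmic.

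The same integration for Eq. (15a) up to $z=\infty$, and for Eq. (15b) from $w=0$, fixes the normalizations. Near $x_m$ we obtain $\psi_H\simeq C_H\chi_1$ and $\psi_+\simeq C_+\chi_2$, with relative error $O(\varepsilon^3\Theta/L)$.

Replacing $\sigma_{1,2}$ by $\sigma$ in Eqs. (18) and (19) costs the same error. We insert these results into Eq. (9) and use $|\Gamma(1-2ip)|^2=2\pi p/\sinh2\pi p$. Up to a factor $1+O(\eta)$,

$$
\mathrm{Im}\,\omega=-\frac{\sinh2\pi p}{2\pi N'}\,(4\kappa b)^{2\sigma}\,\frac{\Gamma(n+1+2\sigma)\left|\Gamma(\sigma+\frac12+2i\omega)\,\Gamma(\sigma+\frac12+ik/b)\right|^2}{n!\,[\Gamma(2\sigma)\Gamma(2\sigma+1)]^2}\;e^{2f}, \tag{21}
$$

where $f=\ln(\chi_2/\chi_1)$ at $x_m$.

It remains to find $f$. The maps of Appendix B depend holomorphically on $h^2=1/J^2$. At $h=0$ they preserve $\sqrt Q\,dx$ exactly, so that

$$
\int_{x_1}^x\sqrt Q\,dx=\sigma\ln\zeta_1+s_1,\qquad \int_x^{x_2}\sqrt Q\,dx=-\sigma\ln\zeta_2+s_2.
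$$

The constants $s_1$ and $s_2$ are elementary and are computed in Appendix C. Adding the two equations shows that $\sigma\ln(\zeta_2/\zeta_1)$ at $h=0$ is the constant

$$
f_0=s_1+s_2-S. \tag{22}
$$

Restoring $h$ changes each map by $O(h^2)$. Therefore $f=f_0+hH(\xi)+O(\varepsilon^3\Theta/L)$, where $\xi=\varepsilon x$. The function $H$ is holomorphic in the small parameters of Appendix B and vanishes with them. The power counting given there implies

$$
H=H_1\xi+H_2\xi^2+H_{-1}\xi^{-1}+H_{-2}\xi^{-2}+O(\varepsilon^3),
$$

with no constant term below order $\varepsilon^3$.

On the other hand, Eq. (20) applied to both $\chi_j$ says that $f$ is constant on $1\le\xi\le2$, up to $O(\varepsilon^3\Theta/L)$. The functions $1,\xi^{\pm1},\xi^{\pm2}$ are linearly independent on this interval, so each $hH_j$ is itself $O(\varepsilon^3\Theta/L)$. We conclude that

$$
f=f_0+O(\varepsilon^3\Theta/L). \tag{23}
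$$

**The result.** Insert Eqs. (22) and (C2) into Eq. (21). The factor $e^{2s_1+2s_2}$ cancels the Stirling approximations of the Gamma functions and leaves the ratios (14). We may also move the point of evaluation from $\omega_r$ to $\omega_n$, except in the overall factor $p$. This costs $O(\eta)$, because the logarithmic derivative of the remaining factor is $O(\Theta N')$. The outcome is

$$
\boxed{\ \mathrm{Re}\,\omega=\omega_n+O(\eta/N'),\qquad \mathrm{Im}\,\omega=(\omega_c-\mathrm{Re}\,\omega)\,G\,[1+O(\eta)],\ } \tag{24}
$$

where

$$
\boxed{\ G=\frac{1-e^{-4\pi|p|}}{4\pi|\omega_n-\omega_c|}\;\frac{e^{-2S}}{N'\,\gamma(N)}\;\frac{\gamma(N+2\sigma)\,\left|\gamma(\sigma+2i\omega)\,\gamma(\sigma+ik/b)\right|^2}{\gamma_0(2\sigma)^2}.\ } \tag{25}
$$

All quantities in $G$ are evaluated at $\omega_n$, and $\sigma=\lambda-N$. If $\sigma<L/2$, which can happen only for $\varepsilon>\varepsilon_0$, it is to be replaced by $L/2$.

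For $\varepsilon\ge\varepsilon_0$, the last fraction in Eq. (25) is $1+O(1/L)$, and Eq. (24) reduces to Eq. (13). **Eqs. (24) and (25) therefore hold in the whole range (7).**

The factor $G$ is finite and positive at $\omega_n=\omega_c$, so the relative error does not diverge at the threshold. In practice one replaces $\mathrm{Re}\,\omega$ by $\omega_n$ in the first factor. This adds a relative error $O(\eta/(N'|\omega_n-\omega_c|))$, which matters only close to the threshold.

For $l=m$, $a\ge1/2$ and small $\varepsilon$, the estimate is also uniform as $a\to1$. Appendix B does not use $a\le a_0$, and $x_1$ stays away from the horizon because $|K(r_+)|$ is of order $L$. Only complex $\omega$ needs care, since $\mathrm{Im}\,p\propto1/b$. In the variable $s=\int dx/\Delta$, Eq. (2) reads $R_{ss}=-[K(r_+)^2+O(L^2(x-b))]R$ near the horizon. We define the ingoing solution on a slightly tilted ray in the $s$-plane, along which it decays toward the horizon. This ray stays in the domain of $z(x)$, and $\int|\Delta\,ds|$ along it is bounded uniformly in $b$. Hence $\mathcal V$ has the same size as before. In the limit, $\gamma(\sigma+ik/b)\to1$ and $G$ remains finite.

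**Comparison with earlier solutions.** At fixed $l$, Appendix B gives $f_0=O(\alpha^3)$, and Eq. (17) gives

$$
\sigma=l+\frac12-\frac{6\alpha^2}{2l+1}+O(\alpha^3). \tag{26}
$$

The complete NNLO rate is then Eq. (21) with $f=0$, $\lambda(\omega)=n+\frac12+\sigma$ and $N'=\lambda'(\omega)$. Its LO term is Detweiler's formula with the factor $1/2$ of Ref. [5]. Eq. (26) also reproduces the fine-structure term $-6\mu\alpha^4/[(2l+1)(n+l+1)^3]$ of Ref. [7].

Ref. [6] has $8$ in place of $6$ in Eq. (26). Through the factor $(4\kappa b)^{2\sigma}$, its relative $\alpha^2\ln\alpha$ term has coefficient $-32/(2l+1)$, whereas the correct coefficient is $-24/(2l+1)$.

For the dominant mode $n=0$, $l=m=1$, we have

$$
\sigma\simeq\tfrac32-2\alpha^2,\qquad \kappa\simeq\tfrac{\alpha^2}{2}\left(1+\tfrac{\alpha^2}{2}\right),\qquad \frac1{N'}\simeq\tfrac{\alpha^3}{8}\left(1+\tfrac{9\alpha^2}{8}\right).
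$$

At fixed $a>0$, expanding Eq. (21) gives

$$
\mathrm{Im}\,\omega=\frac{\alpha^9}{48}\,(-k)(b^2+k^2)\,\frac{\sinh2\pi p}{\sinh(\pi k/b)}\left[1+\alpha^2c_2+O(\alpha^3\ln^2\alpha)\right], \tag{27}
$$

$$
c_2=\frac{527}{24}-8\gamma_E-\frac{2\pi^2}{3}-4\ln(2b\alpha^2)-4\,\mathrm{Re}\,\Psi(2+ik/b).
$$

Here $k=2\alpha-a$, $p=\alpha+k/2b$, $\gamma_E$ is Euler's constant and $\Psi$ is the digamma function.

For $l=m\to\infty$ at fixed $\alpha$, Stirling's formula applied to Eq. (21) gives the large-$l$ law of Ref. [9]. When $\alpha\propto l$ and $|p|\gg1$, Eq. (25) gives the tunnelling rate $e^{-2S}/(4\pi N')$ on which Refs. [2, 10, 11] are based, multiplied by $1/\gamma(n+\frac12)$.

The elliptic integrals cannot be dropped at large $l$. To lowest order in $g$ and $A$, the $h=0$ maps are

$$
z=x-\frac{g\Delta}{2\sigma^2},\qquad w=x+\frac{A}{2\sigma^2},\qquad Z=z+\frac{A}{2\sigma^2},\qquad Y=w-\frac{gw^2}{2\sigma^2}.
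$$

Comparing the coefficients of $x$ in $\zeta_1$ and $\zeta_2$ gives $f_0=-gA/(2\sigma^3)+O(L\varepsilon^4)$, and so

$$
e^{2f_0}=\exp\left[8am\,\varepsilon^3+O(L\varepsilon^4)\right]. \tag{28}
$$

At fixed small $\alpha/l$, even the NNLO formula thus misses a factor that is exponentially large in $m$. Eq. (25) includes it to all orders in $\varepsilon$.

## V. Summary

We have derived a single formula, Eqs. (24) and (25), for the superradiant growth rate of a massive scalar on the Kerr background. It requires one real root $\omega_n$, the spheroidal eigenvalue and the two integrals (6). Its relative error is $O(\alpha^3L^{-4}\ln^2(L^2/\alpha))$ in the whole range (7). It gives the complete NNLO rate at fixed $l$, and it connects the Detweiler and WKB regimes with an error that tends to zero in both.

The error estimate is asymptotic, and we have not computed its constant. We have made no numerical comparison, so we claim no percentage accuracy at a given point, such as the peak of the $l=1$ rate. The limit $a\to1$ with $\alpha/l$ of order one is not covered, since the barrier can close there.

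## Appendix A: The turning points

Write

$$
P\equiv-\Delta^2Q=K^2-\Delta(\mu^2r^2+\tilde\Lambda),\qquad \tilde\Lambda=\Lambda_{lm}+\tfrac14+a^2\omega^2-2am\omega.
$$

For $0<\omega\le\omega_c$ we have $2am\omega\le(1-b)m^2$, so $\tilde\Lambda\ge bL^2$.

Since $K(r_+)\le0$, the function $K$ vanishes at some $r_K\ge r_+$. On $[r_+,r_K]$, $P$ decreases strictly from $P\ge0$ to $P\le0$. The zero $x_1$ therefore lies in this interval and is simple, and the well lies beyond $r_K$.

In the well, $0<K\le\omega(r^2-r_+^2)$ and $P\ge0$, which imply

$$
\omega^2(r-r_+)(r+r_+)^2\ge(r-r_-)(\mu^2r^2+bL^2). \tag{A1}
$$

It follows that $\mu\le2\omega\le m$, so $\varepsilon<1$. It also follows that $x_2-b$ is bounded below.

If $x_2-x_1$ tended to zero, then $P(r_K)/L^2$ would tend to zero. This would force $r_K\to r_+$ and $x_2\to b$, a contradiction. So the barrier stays open. Moreover, in the well

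$$
\partial_\omega P=2K(r^2+a^2)+\Delta(2am-2a^2\omega-\partial_\omega\Lambda_{lm})>0,
$$

so $N'>0$.

For $\varepsilon\ge\varepsilon_0$, the limit $\kappa/L\to0$ would make $N/L$ diverge, which is excluded by $n\le n_0L$. This gives the compactness used in Sec. III.

For small $\varepsilon$, we have $\tilde\Lambda\ge L^2/2$ for every $a$, and the same argument as for Eq. (A1) gives $x_2\gtrsim1/\varepsilon$. Then $Q(x_2)=0$ requires $J^2-gx_2+\kappa^2x_2^2=O(L^2\varepsilon^2)$. Since $g\le2\alpha^2$, this implies $\kappa=O(L\varepsilon^2)$. Eq. (17) then gives $\lambda\sim L$, and hence $\kappa\sim L\varepsilon^2$ and $N'\sim\varepsilon^{-3}$.

## Appendix B: The maps

Set $x=\rho\xi$ and $h=1/J$. Eq. (3) becomes $\psi_{\xi\xi}=(h^{-2}\hat Q+\hat T)\psi$. The hatted functions have the form (3), with $J=1$ and the following parameters.

| Parameter | $\hat g=\dfrac{g\rho}{J^2}$ | $\hat\kappa^2=\dfrac{\kappa^2\rho^2}{J^2}$ | $\hat A=\dfrac{A}{\rho J^2}$ | $\hat B=\dfrac{B}{\rho^2J^2}$ | $\hat b^2=\dfrac{b^2}{\rho^2}$ |
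|---|---|---|---|---|---|
| Weight (power of $\rho$) | $1$ | $2$ | $-1$ | $-2$ | $-2$ |
| Size at $\rho=1/\varepsilon$ | $O(\varepsilon)$ | $O(\varepsilon^2)$ | $O(\varepsilon^2)$ | $O(\varepsilon^2)$ | $O(\varepsilon^2)$ |

At $\rho=1/\varepsilon$, a monomial of weight $j$ is $O(\varepsilon^{|j|})$. A nonconstant monomial of weight zero is $O(\varepsilon^3)$, the largest being $\hat g\hat A$.

For the inner map, write $\hat z=z/\rho=\xi+\hat\Delta\,v(\xi)$. Let

$$
\hat Q_1(\hat z)=\frac{q_1}{\hat\Delta(\hat z)}-\frac{\hat A\hat z+\hat B}{\hat\Delta(\hat z)^2},\qquad q_1=\frac{\sigma_1^2}{J^2}.
$$

We solve the following equation for $v$ and $q_1$:

$$
\hat\Delta\left[\hat z'^2\hat Q_1(\hat z)-\hat Q\right]+h^2\,\Pi\,\hat\Delta\left[\hat z'^2\hat T(\hat z)-\hat T-\tfrac12\{\hat z,\xi\}\right]=0. \tag{B1}
$$

The projector $\Pi$ keeps the Taylor terms of degree at most two.

Neither term has poles at $\xi=\pm\hat b$. Indeed, with $D=1+2\xi v+\hat\Delta v^2$,

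$$
\hat\Delta(\hat z)=\hat\Delta D,\qquad \hat z'/D=1+\hat\Delta(v'-v^2)/D.
$$

So the left side of Eq. (B1) is a holomorphic map between two Banach spaces. It acts on $q_1$ and series $v=\sum_{j\ge1}v_j\xi^{j-1}$ with $\sum j|v_j|4^j<\infty$. It takes values in the power series that converge absolutely on $|\xi|\le4$.

When all five parameters vanish, $v=0$ and $q_1=1$ solve the equation. The linearization there is

$$
\delta q_1+\sum_{j=1,2}2j\left(1-\frac{h^2j^2}{4}\right)v_j\xi^j+\sum_{j\ge3}2j\,v_j\xi^j. \tag{B2}
$$

It has a uniformly bounded inverse for $|h^2|\le1/2$, which covers all $l\ge1$ at small $\varepsilon$. The projector removes the resonance that would otherwise occur at $j=2J$. The implicit function theorem now gives a unique small solution, holomorphic in the five parameters and in $h^2$.

For the outer map, write $w/\rho=\xi+\sum_{j\ge1}v_j\xi^{1-j}$ on $|\xi|\ge1/4$. In Eq. (B1), use the comparison potential of Eq. (15b), multiply by $\xi^2$ instead of $\hat\Delta$, and let $\Pi$ keep $\xi^0$, $\xi^{-1}$ and $\xi^{-2}$. The terms containing $\hat g$ and $\hat\kappa^2$ are regular at infinity, because $w'=1+O(\xi^{-2})$. The linearization is Eq. (B2) with $j\to-j$ in the coefficients and powers, and the same argument applies.

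By uniqueness, both solutions are covariant under changes of $\rho$. Taking $\rho$ of order $\varepsilon^{-2}$ or of order one gives the domains stated in Sec. IV. Covariance also fixes the power counting: in any scale-invariant function built from the maps, the coefficient of $\xi^j$ has weight $j$.

The residual $\Delta E_1$ is, up to sign, the part of the second term of Eq. (B1) that $\Pi$ discards, without the factor $h^2$. It starts at $\xi^3$, so it is $O(\varepsilon^3|\xi|^3)$. Likewise $x^2E_2=O(\varepsilon^3|\xi|^{-3})$. These are the bounds in Eq. (16).

At $h=0$, both maps preserve $\sqrt Q\,dx$. Both exponents then equal $\oint\sqrt Q\,dx/2\pi i$, taken on $|\xi|=1$. The outer map turns $N$ into the Coulomb action, which is $\lambda$ minus this exponent. The common exponent is therefore $\sigma=\lambda-N$.

Finally, $\sigma_j^2/J^2$ has weight zero, so it equals $1+O(\varepsilon^3)$ and changes by $O(h^2\varepsilon^3)$ when $h$ is restored. This gives the remaining statements in Eqs. (16) and (17). In the same way, $f_0=O(L\varepsilon^3)$. For the maps $Z$ and $Y$, all weights have the same sign, so the exponents are unchanged.

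## Appendix C: Calculation of $s_1$ and $s_2$

Let $Q_1=\sigma^2/\Delta-(Az+B)/\Delta^2$, with largest zero $z_1$. Let $Q_2=\sigma^2/w^2-2\kappa\lambda/w+\kappa^2$, with smallest zero $w_2$. Then

$$
s_1=\lim_{z\to\infty}\left[\int_{z_1}^z\sqrt{Q_1}\,dz-\sigma\ln z\right],\qquad s_2=\lim_{w\to0}\left[\int_w^{w_2}\sqrt{Q_2}\,dw+\sigma\ln w\right].
$$

Differentiating under the integral signs gives

$$
\frac{\partial s_1}{\partial\sigma}=-\frac12\ln\frac{(\sigma^2+4\omega^2)(b^2\sigma^2+k^2)}{4\sigma^4},\qquad \frac{\partial s_2}{\partial\lambda}=-\frac12\ln\frac{\lambda+\sigma}{\lambda-\sigma}. \tag{C1}
$$

To fix the first integration constant, put $z=b\cosh t$ and let $\sigma\to\infty$. The integrand becomes $(\sigma^2-4p^2/t^2)^{1/2}$, so $s_1=\sigma\ln(2/b)-\pi|p|+o(1)$. To fix the second, set $\lambda=\sigma$, where $s_2=\sigma\ln(\sigma/\kappa)-\sigma$. Integrating Eq. (C1) then gives

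$$
\begin{aligned}
e^{-2s_1}&=e^{2\pi|p|}\,\frac{(2b)^{2\sigma}}{(2\sigma)^{4\sigma}}\left|(\sigma+2i\omega)^{\sigma+2i\omega}\,(\sigma+ik/b)^{\sigma+ik/b}\right|^2,\\
e^{-2s_2}&=\frac{(2e\kappa)^{2\sigma}}{(2\sigma)^{4\sigma}}\,\frac{(\lambda+\sigma)^{\lambda+\sigma}}{(\lambda-\sigma)^{\lambda-\sigma}}.
\end{aligned} \tag{C2}
$$

## References

[1] R. Brito, V. Cardoso and P. Pani, Lect. Notes Phys. **906** (2015), arXiv:1501.06570.

[2] A. Arvanitaki and S. Dubovsky, Phys. Rev. D **83**, 044026 (2011).

[3] S. R. Dolan, Phys. Rev. D **76**, 084001 (2007).

[4] S. L. Detweiler, Phys. Rev. D **22**, 2323 (1980).

[5] P. Pani, V. Cardoso, L. Gualtieri, E. Berti and A. Ishibashi, Phys. Rev. D **86**, 104017 (2012).

[6] S.-S. Bao, Q.-X. Xu and H. Zhang, arXiv:2201.10941.

[7] D. Baumann, H. S. Chia, J. Stout and L. ter Haar, arXiv:1908.10370.

[8] C.-B. Yang, G.-S. Chen, S.-S. Bao, Y.-L. Wu and H. Zhang, arXiv:2612.46674.

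[9] F. C. Eperon, B. Ganchev and J. E. Santos, arXiv:1906.11257.

[10] T. J. M. Zouros and D. M. Eardley, Annals Phys. **118**, 139 (1979).

[11] H. Kodama and H. Yoshino, arXiv:1108.1365.

[12] R. A. Konoplya, Z. Stuchlík and A. Zhidenko, arXiv:2609.10880.

[13] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, Phys. Rev. D **105**, 044047 (2022).

[14] X.-H. Ge, M. Matsumoto and K. Zhang, arXiv:2402.17441.

[15] S. C. Miller and R. H. Good, Phys. Rev. **91**, 174 (1953).

[16] M. V. Berry and K. E. Mount, Rep. Prog. Phys. **35**, 315 (1972).

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 6 and 11.

[18] F. W. J. Olver, Phil. Trans. R. Soc. Lond. A **278**, 137 (1975).

[19] T. M. Dunster, SIAM J. Math. Anal. **21**, 995 (1990).
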